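\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\bp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\vol}{\mathrm{vol}}

\title{Coarse Ricci curvature of causal sets\\ and its critical scale}
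\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Ricci tensor of a spacetime of any dimension is the limit of a coarse curvature, in the sense of Ollivier, which is computed from the causal order of a Poisson sample alone. The convergence is locally uniform and has a polynomial rate. It holds above a critical scale determined by the fluctuation exponent of longest chains. In dimension two, at intensity $\rho$ and scale $\rho^{-\beta}$, the curvature converges if and only if $\beta<1/8$. As applications, we characterize the vacuum Einstein equations through the order and identify the generalized Ricci tensor produced by a non-uniform intensity.
\end{abstract}

\tableofcontents

\section{Introduction and result}

Ollivier's coarse Ricci curvature \cite{Ol09} compares the distance between two points with the Wasserstein distance between two measures spread around them. On a Riemannian manifold it recovers the Ricci tensor at small scales. Van der Hoorn, Lippner, Trugenberger and Krioukov \cite{HLTK} proved that it still does so when the manifold is replaced by a random geometric graph. Arnaudon, Li and Petko \cite{ALP} extended both statements to weighted manifolds and non-uniform Poisson intensities, for which the limit is $\Ric+2\Hess V$. Garc\'ia Trillos and Weber \cite{GW} obtained non-asymptotic bounds.

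One motive for these theorems is the hope that Einstein's theory of gravity is the limit of a combinatorial one. For that purpose they have two shortcomings. The signature is Riemannian, and in most of them the graph is given the manifold distances, or estimates of them, as edge weights. In this article we prove a convergence theorem in Lorentzian signature, for a discrete structure which carries no weights, and we study the scale at which convergence breaks down.

We first recall the objects involved. Let $(M,g)$ be a smooth time-oriented Lorentzian manifold of dimension $n\ge2$ and signature $(-,+,\dots,+)$. We assume that it is strongly causal, meaning that every point has arbitrarily small causally convex neighbourhoods. All globally hyperbolic spacetimes have this property. Write $p\prec q$ if a non-constant future-directed causal curve runs from $p$ to $q$. This is a strict partial order, and $I(p,q):=\{z:p\prec z\prec q\}$ is called a diamond. Our curvature conventions are such that Jacobi fields satisfy $J''=-R(J,v)v$ and $\Ric(v,v)$ is the trace of $R(\cdot,v)v$.

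A \emph{sprinkling} is a Poisson point process $\cP$ on $M$ with intensity $\rho\,\vol_g$. The partially ordered set $(\cP,\prec)$ is the model of a discrete spacetime in causal set theory \cite{BLMS,Su19}. It takes the place of the random geometric graph, since no graph of finite valency can be attached to a sprinkling in a Lorentz invariant way \cite{BHS}. For $p\prec q$ in $M$, the discrete time separation is
\[
L(p,q):=\max\{j:\ p=z_0\prec z_1\prec\dots\prec z_j=q,\ \ z_1,\dots,z_{j-1}\in\cP\},
\]
and a chain attaining the maximum is called a longest chain. To leading order, $L$ is proportional to proper time \cite{BG91,BB91,DZ95,Ba08}. Curvature is a lower order correction, which this law of large numbers does not resolve.

Optimal transport descriptions of timelike Ricci curvature were found by McCann \cite{Mc20} and by Mondino and Suhr \cite{MS23}. Ollivier's approach has recently been carried over to this signature by Barton, Borza and R\"ohrig \cite{BBR} and by Braun and Li \cite{BL}. The former introduced an Ollivier--Ricci curvature for causal sets and proved an expansion of the Lorentz--Wasserstein distance on smooth spacetimes. We take from them the idea of transporting uniform measures between diamonds placed along a chain, although our conventions may differ in detail. Other discrete curvatures, obtained by counting chains or small intervals, have been studied through their expectations \cite{My78,BD10,RSS}. To our knowledge, convergence of a transport curvature of sprinklings to the Ricci tensor has not been proved before in any dimension.

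\subsection*{Main results}

\begin{definition}
A \emph{configuration} is a tuple $\bp=(p_0,\dots,p_6)$ with $p_0\prec\dots\prec p_6$. Let $\eta_-$ and $\eta_+$ be the uniform probability measures on $\cP\cap I(p_0,p_2)$ and $\cP\cap I(p_4,p_6)$. We regard them as test measures centred at $p_1$ and $p_5$. The Lorentz--Wasserstein distance and the coarse curvature of $\bp$ are
\[
W(\bp):=\max_\pi\int L(z,z')\,d\pi(z,z'),\qquad \kappa(\bp):=\frac{W(\bp)}{L(p_1,p_5)}-1,
\]
where $\pi$ runs over the couplings of $\eta_-$ and $\eta_+$. We set $\kappa(\bp):=0$ if one of the two diamonds contains no point of $\cP$.

Let $v\in T_xM$ be a future-directed unit timelike vector and $\eps>0$. Put $\gamma(t):=\exp_x(tv)$ and $y:=\gamma(6\eps)$.
\begin{itemize}
\item The \emph{geodesic configuration} of $(v,\eps)$ is $p_i=\gamma(i\eps)$.
\item A \emph{chain configuration} of $(v,\eps)$ is $p_i=z_{ik}$, where $(z_j)$ is any longest chain from $x$ to $y$ and $k=\lfloor L(x,y)/6\rfloor\ge1$.
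\end{itemize}
\end{definition}

The geodesic configuration is the analogue of the rooted graphs of \cite{HLTK,ALP}. If $x,y\in\cP$, then a chain configuration and its curvature are defined by the partial order on $\cP$ and nothing else.

The admissible scales depend on one number. Let $H(s)$ be the largest number of points in a chain of a unit intensity sprinkling of a diamond of proper time $s$ in $n$-dimensional Minkowski space. The limit $m_n:=\lim_{s\to\infty}\E H(s)/s$ exists in $(0,\infty)$ \cite{BB91}. Define
\[
\chi_n:=\inf\big\{a>0:\ \Prob(|H(s)-\E H(s)|>s^a)=O(s^{-A})\ \text{for all }A\big\},
\qquad \beta_n:=\frac{1-\chi_n}{n(3-\chi_n)}.
\]
We recall in Section~\ref{sec:chain} that $\chi_n\le1/2$ and that $\chi_2$ is the Kardar--Parisi--Zhang exponent $1/3$. Hence
\[
\beta_n\ge\frac1{5n}\quad\text{for all }n,\qquad \beta_2=\frac18.
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $A$, it fails with probability $O(\rho^{-A})$, uniformly in the parameters on which it depends.

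\begin{theorem}\label{thm:main}
Let $\cK\subset TM$ be a compact set of future-directed unit timelike vectors and let $0<\beta<\beta_n$. There are $\alpha,\eps_0,C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For $v\in\cK$ and $\rho^{-\beta}\le\eps\le\eps_0$, w.o.p.\ the geodesic configuration and all chain configurations of $(v,\eps)$ satisfy
\begin{equation}\label{eq:main}
\left|\frac{2(n+1)(n+2)}{n\,\eps^2}\,\kappa(\bp)-\Ric(v,v)\right|\le C\eps^\alpha.
\end{equation}
\item[(ii)] W.o.p., \eqref{eq:main} holds simultaneously for all chain configurations of all $(v,\eps)$ in this range for which $x,y\in\cP$.
\end{enumerate}
\end{theorem}

The second result shows that the exponent $\beta_n$ is not an artefact of the proof.

\begin{theorem}\label{thm:sharp}
Fix a future-directed unit timelike vector $v$, and let $\eps=\rho^{-\beta}$ with $0<\beta<1/n$.
\begin{enumerate}
\item[(i)] Let $n=2$ and $\beta\ge1/8$. For every $B>0$, with probability bounded away from zero as $\rho\to\infty$, the geodesic configuration and all chain configurations satisfy $\kappa(\bp)<-B\eps^2$. Thus, for either kind of configuration, $12\kappa(\bp)/\eps^2$ converges in probability to $\Ric(v,v)$ if and only if $\beta<1/8$.
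\item[(ii)] Let $n\ge2$, and suppose that $\chi_n>0$ and $\beta>\beta_n$. Then it is not true that, for the geodesic configuration, the left side of \eqref{eq:main} is at most $1$ w.o.p.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} has the following consequence, in which $\eps$ is replaced by the number $k$ of links.

\begin{corollary}\label{cor:einstein}
Fix $0<\beta'<\beta<\beta_n$ and let $\rho\to\infty$ through the integers. Let $\mathcal C_\rho(\cK)$ be the set of chain configurations with $x,y\in\cP$, $v\in\cK$ and $\rho^{-\beta}\le\eps\le\rho^{-\beta'}$, and put
\[
\hat\kappa(\bp):=\frac{2(n+1)(n+2)\,m_n^2\,\rho^{2/n}}{n\,k^2}\,\kappa(\bp).
\]
Almost surely, $\hat\kappa(\bp)-\Ric(v,v)\to0$ uniformly over $\mathcal C_\rho(\cK)$ for every $\cK$. In particular, $\Ric=\Lambda g$ if and only if $\hat\kappa\to-\Lambda$ uniformly for every $\cK$. The strong energy condition holds if and only if $\liminf_\rho\inf_{\mathcal C_\rho(\cK)}\hat\kappa\ge0$ for every $\cK$.
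\end{corollary}

\begin{remark}
Consider, as in \cite{ALP}, the non-uniform intensity $\rho e^{-V}\vol_g$ with $V$ smooth. This is a sprinkling of $g_V:=e^{-2V/n}g$, which has the same causal order as $g$. All our results therefore apply, with $v$, $\eps$ and $\gamma$ taken with respect to $g_V$, and the limit is the generalized Ricci tensor
\[
\Ric_{g_V}=\Ric+\frac{n-2}{n}\Hess V+\frac{n-2}{n^2}\,dV\otimes dV+\frac1n\Big(\Box V-\frac{n-2}{n}g(\nabla V,\nabla V)\Big)g.
\]
It differs from the tensor of \cite{ALP} because the weight now affects the time separation as well as the test measures.
\end{remark}

\begin{remark}
For $n\ge3$ we know neither the value of $\chi_n$ nor that it is positive. The explicit range which we prove in those dimensions is $\beta<1/(5n)$. Also, Theorem~\ref{thm:sharp} concerns a single configuration. It does not exclude that a recentred average over many configurations converges at smaller scales.
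\end{remark}

Section~\ref{sec:chain} estimates chain lengths with an error smaller than the effect of curvature. Section~\ref{sec:wass} uses these estimates to reduce $W$ to a difference of mean times. Theorem~\ref{thm:main} and Corollary~\ref{cor:einstein} are proved in Section~\ref{sec:appl}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:critical}.

\section{Chain length estimates}\label{sec:chain}

\begin{notation}
We write
\[
\ell:=\rho^{-1/n},\qquad T:=\eps/\ell,\qquad m:=m_n,\qquad \chi:=\chi_n.
\]
Throughout, $v\in\cK$ and $\rho^{-\beta}\le\eps\le\eps_0$ with $\beta<1/n$, so that $T\ge\rho^{1/n-\beta}$. The small number $\eps_0$, the constants $c,C>0$ and those implicit in $O(\cdot)$ may depend on $(M,g)$, on $\cK$ and on fixed exponents. They do not depend on $v$, $\eps$ or $\rho$.
\end{notation}

We shall use the Mecke equation \cite[Chap.~4]{LP} in the following way. Suppose that an event is attached to each $j$-tuple of points in a compact set, that it holds w.o.p., and that it is unaffected by adding the tuple to $\cP$. Then w.o.p.\ it holds for all $j$-tuples of points of $\cP$ in that set. Indeed, the expected number of failing tuples is at most $C\rho^j$ times the supremum of the failure probabilities.

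\subsection{Minkowski space}

Two Minkowski diamonds with the same proper time are isometric. Hence $H(s)$ is well defined in law and is stochastically increasing in $s$. The doubling argument below is a standard one, see \cite{BB92,Al93,HN01}. The reverse triangle inequality makes it particularly short.

\begin{lemma}\label{lem:flat}
We have $\chi\le1/2$. If $\chi<a<1$ and $C_1>0$, then for all $A$,
\[
\sup_{0\le s\le C_1R}\Prob\big(|H(s)-ms|>R^a\big)=O(R^{-A})\qquad\text{as }R\to\infty.
\]
\end{lemma}

\begin{proof}
The function $\bar H(s):=\E H(s)$ is superadditive, so $\bar H(s)\le ms$. Approximate the Poisson process by $j$ independent uniform points, each retained with probability proportional to $1/j$. The size of a largest chain is a configuration function of these $j$ variables, and is therefore self-bounding. Applying \cite[Thm.~6.12]{BLM} and letting $j\to\infty$ gives
\[
\Prob\big(|H(s)-\bar H(s)|\ge u\big)\le2\exp\Big(-\frac{u^2}{2\bar H(s)+2u/3}\Big).
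\]
Thus $\chi\le1/2$.

Fix $\chi<b<a$. Let $\tau$ denote proper time and consider a diamond $I(p,q)$ with $\tau(p,q)=2s$. By the Mecke equation, the following holds outside an event of probability $O(s^{-A})$. For every sprinkled point $z\in I(p,q)$, each of the diamonds $I(p,z)$ and $I(z,q)$ which has proper time at most $s$ contains no chain of more than $\bar H(s)+s^b$ points.

On a longest chain, let $z$ be the last point with $\tau(p,z)\le s$ and let $z'$ be the next point. The reverse triangle inequality gives $\tau(z',q)<s$. So $H(2s)\le2\bar H(s)+2s^b+2$ outside the exceptional event. Since $H(2s)$ is at most the total number of points, taking expectations gives $\bar H(2s)\le2\bar H(s)+Cs^b$ for $s\ge1$. By iteration,
\[
ms=\lim_{j\to\infty}2^{-j}\bar H(2^js)\le\bar H(s)+Cs^b\sum_{j\ge0}2^{-(1-b)j}.
\]
Together with the definition of $\chi$, this proves the claim for $s\ge R^b$. For $s<R^b$, both $H(s)$ and $ms$ are $O(R^b)$ with the required probability, by comparison with $H(R^b)$.
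\end{proof}

For $n=2$, null coordinates identify chains with increasing subsequences. Let $G(s)$ be the largest number of points in a chain in the triangle $\{|\xi|<t<s\}$. We quote the following facts.

\begin{lemma}\label{lem:2d}
Let $n=2$. Then $m=\sqrt2$, and the following hold.
\begin{enumerate}
\item[(i)] \cite{BDJ} The variable $(H(s)-\sqrt2s)/(s^2/2)^{1/6}$ converges in law to the GUE Tracy--Widom distribution, whose support is $\R$.
\item[(ii)] \cite{BDJ,LM,LMR} For $a>1/3$ and all $A$, $\Prob(|H(s)-\sqrt2s|>s^a)=O(s^{-A})$.
\item[(iii)] \cite{BR} For $s\ge1$, $\E|G(s)-\sqrt2s|\le Cs^{1/3}$.
\end{enumerate}
\end{lemma}

Statement (iii) follows from the convergence of moments for the model symmetrized about the line $t=s$, in which the longest chain has $2G(s)$ points. Statements (i) and (ii) give $\chi_2=1/3$.

\subsection{Curved spacetimes}

\begin{notation}\label{not:chart}
Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $v^\perp\subset T_xM$. Let $N$ be the future unit normal of the hypersurface $\{\exp_x(\xi^ie_i)\}$. We assign the coordinates $(t,\xi)\in\R\times\R^{n-1}$ to the point $\exp_{\exp_x(\xi^ie_i)}(tN)$. In this chart $\gamma(t)=(t,0)$ and
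\[
g=-dt^2+h_{ij}(t,\xi)\,d\xi^id\xi^j.
\]
The size of the chart and the bounds on the derivatives of $h$ are uniform in $v\in\cK$. At the origin, $h$ is the identity. Its $\xi$-derivatives vanish there because $\xi$ is a restriction of normal coordinates. Its $t$-derivative vanishes there because the second fundamental form of the hypersurface does. At distance $O(\eps)$ from the origin we therefore have
\begin{equation}\label{eq:h}
h=\mathrm{Id}+O(\eps^2),\qquad \partial h=O(\eps).
\end{equation}

The symbol $|\cdot|$ denotes the Euclidean norm in the chart. For a pair $z,z'$ we write $\Delta t:=t(z')-t(z)$ and $\Delta\xi:=\xi(z')-\xi(z)$. By strong causality and compactness, causal curves between points at distance $O(\eps)$ from the origin stay in the chart. Along them $|d\xi|\le\sqrt2\,dt$. We work in the causally convex set
\[
D:=\{z\text{ in the chart}:\ x\preceq z,\ t(z)\le7\eps\},
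\]
which has diameter $O(\eps)$.
\end{notation}

Replacing $g$ by a single flat metric on $D$ makes a relative error of order $\eps^2$, which is the size of the quantity we wish to measure. We therefore freeze the coefficients on a smaller scale $r$. For the rest of this section, fix $a\in(\chi,1)$ and let $r\le7\eps$ satisfy $r/\ell\ge\rho^{c}$ for some fixed $c>0$.

\begin{lemma}\label{lem:local}
Let $z\prec z'$ be fixed points of $D$ with $\Delta t\le r$. Then $L(z,z')-1$ lies stochastically between $H(s^-)$ and $H(s^+)$, where
\[
s^\pm:=\frac{1\pm C\eps r}{\ell}\Big(\Delta t^2-(1\mp C\eps r)\,h_z(\Delta\xi,\Delta\xi)\Big)_+^{1/2}.
\]
Moreover, with $e:=C(\eps r^2+\ell(r/\ell)^a)$, w.o.p.
\begin{equation}\label{eq:local}
\Delta t-\frac{2|\Delta\xi|^2}{\Delta t}-e\le\frac\ell mL(z,z')\le\Delta t-\frac{|\Delta\xi|^2}{4\Delta t}+e.
\end{equation}
\end{lemma}

\begin{proof}
All causal curves from $z$ to $z'$ stay within distance $Cr$ of $z$, where $|h-h_z|\le C\eps r$ by \eqref{eq:h}. In this region the light cones of $g$ lie between those of the flat metrics $-dt^2+(1\mp C\eps r)h_z$. The three volume densities agree up to factors $1+O(\eps r)$. The first claim follows, because adding points and widening cones can only lengthen chains.

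The quadratic forms $(1\mp C\eps r)h_z$ lie between $\frac12\mathrm{Id}$ and $2\,\mathrm{Id}$. For $u\ge0$ we have $(\Delta t^2-u)_+^{1/2}\ge\Delta t-u/\Delta t$, and for $0\le u\le\Delta t^2$ we have $(\Delta t^2-u)^{1/2}\le\Delta t-u/(2\Delta t)$. Now \eqref{eq:local} follows from Lemma~\ref{lem:flat} with $R=r/\ell$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $z\prec z'$ be fixed points of $D$, and put
\begin{equation}\label{eq:E}
E:=C\big(\eps^2r+\eps(r/\ell)^{a-1}\big).
\end{equation}
Then w.o.p.
\begin{equation}\label{eq:chain}
\Delta t-\frac{2|\Delta\xi|^2}{\Delta t}-E\le\frac\ell mL(z,z')\le\Delta t-\frac{|\Delta\xi|^2}{4\Delta t}+E.
\end{equation}
\end{proposition}

\begin{proof}
For the lower bound we may assume $2|\Delta\xi|^2<\Delta t^2$. The coordinate segment from $z$ to $z'$ is then timelike. Cut it into at most $C\eps/r$ equal pieces of duration at most $r$. Apply \eqref{eq:local} to each piece and concatenate the chains, losing at most one link per piece. The total error is at most $C(\eps/r)(e+\ell)\le E$.

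For the upper bound, the Mecke equation shows that w.o.p.\ \eqref{eq:local} holds for all ordered pairs in $(\cP\cap D)\cup\{z,z'\}$ with $\Delta t\le r$. Group the points of a longest chain according to the slabs $\{jr\le t<(j+1)r\}$. This cuts the chain into at most $C\eps/r$ pieces, each of which either lies in one slab or is a single link between two slabs. For the $i$-th piece,
\[
\frac\ell m\,(\text{number of links})\le\Delta t_i-\frac{|\Delta\xi_i|^2}{4\Delta t_i}+e.
\]
For a piece within a slab this is \eqref{eq:local}. For a single link it holds because $|\Delta\xi_i|^2\le2\Delta t_i^2$ and $e\ge\ell/m$. Sum over $i$ and use the Cauchy--Schwarz inequality $\sum|\Delta\xi_i|^2/\Delta t_i\ge|\Delta\xi|^2/\Delta t$.
\end{proof}

By the Mecke equation, \eqref{eq:chain} holds w.o.p.\ for all ordered pairs among the points of $\cP\cap D$ and the points $\gamma(i\eps)$, $0\le i\le6$. We use this without further comment. It forces longest chains to follow the geodesic.

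\begin{corollary}\label{cor:align}
Assume that $E\le c\,\eps$ for a sufficiently small $c$. W.o.p., every chain configuration satisfies
\[
|t(p_i)-i\eps|\le CE,\qquad|\xi(p_i)|^2\le C\eps E,\qquad|k\ell/m-\eps|\le CE.
\]
For these configurations and for the geodesic one, $\frac\ell mL(p_1,p_5)=4\eps+O(E)$.
\end{corollary}

\begin{proof}
Note that $\ell\le CE$. The lower bound for the pair $(x,y)$ gives $k\ell/m\ge\eps-CE$. The upper bound for the pair $(p_i,p_{i+1})$ gives
\[
\frac{k\ell}m\le\Delta t_i-\frac{|\Delta\xi_i|^2}{4\Delta t_i}+E,\qquad i=0,\dots,5.
\]
Since $\sum_i\Delta t_i\le6\eps$, it follows that $\Delta t_i=\eps+O(E)$, $k\ell/m=\eps+O(E)$ and $|\Delta\xi_i|^2\le C\eps E$. For a chain configuration $L(p_1,p_5)=4k$. For the geodesic one, apply \eqref{eq:chain} directly.
\end{proof}

\section{Wasserstein distance approximations}\label{sec:wass}

By Proposition~\ref{prop:chain}, the coordinate $t$ is an approximate dual potential for $W$. It plays the role of the signed distance to a hypersurface in \cite{Ol09,ALP}. We need to compute its mean over a diamond and to find a coupling with small spatial displacement. The resulting smooth expansion is a version of the one in \cite{BBR}. We give a proof because we need it for diamonds whose size is comparable to their separation and whose tips are displaced.

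\begin{notation}
Let $s\in\{\eps,5\eps\}$ and let $\theta\ge0$ be smaller than a fixed small constant. In this section, $p$ and $q$ are points of $D$ with
\[
|p-(s-\eps,0)|\le\theta\eps,\qquad|q-(s+\eps,0)|\le\theta\eps.
\]
Let $\nu$ be the normalized volume measure on $I(p,q)$, and let $\eta$ be the uniform probability measure on $\cP\cap I(p,q)$. Let $\lambda_s$ be the uniform probability measure on the flat diamond $\{|t-s|+|\xi|<\eps\}$. We write $W_2$ for the quadratic Wasserstein distance with respect to the Euclidean metric of the chart, and we put
\[
c_n:=\frac n{(n+1)(n+2)}.
\]
\end{notation}

\subsection{The mean time of a diamond}

The following two elementary facts are proved in the appendix.

\begin{lemma}\label{lem:moments}
The uniform measure on $\{|y^0|+|\vec y\,|<\eps\}\subset\R^n$ has vanishing moments of odd order and a diagonal covariance matrix. Each spatial coordinate has variance $c_n\eps^2$.
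\end{lemma}

\begin{lemma}\label{lem:stable}
Let $g_1,g_2$ be Lorentzian metrics on a ball of radius $C\eps$ in $\R^n$. Suppose that both are within $O(\eps^2)$ of the Minkowski metric and have first derivatives $O(1)$, and that $|g_1-g_2|\le\delta$. Then their diamonds with tips $(\pm\eps',0)$, where $\eps'\le2\eps$, have a symmetric difference of volume $O(\delta\eps^n)$.
\end{lemma}

\begin{proposition}\label{prop:mean}
We have
\[
\int t\,d\nu=\frac{t(p)+t(q)}2+\frac{c_n}2\,\eps^2s\,\Ric(v,v)+O(\theta\eps^3+\eps^4).
\]
\end{proposition}

\begin{proof}
In our chart, $\Hess\,t=-\frac12\partial_th_{ij}\,d\xi^id\xi^j=O(\eps)$. Along $\gamma$, the field $\partial_i$ is the Jacobi field with initial value $e_i$ and vanishing initial derivative. Hence
\[
h_{ij}(t,0)=\delta_{ij}-t^2g(R(e_i,v)v,e_j)+O(t^3).
\]
At the point $(s,0)$ this gives
\begin{equation}\label{eq:hess}
\Hess\,t(\partial_t,\cdot)=0,\qquad\sum_{i=1}^{n-1}\Hess\,t(\partial_i,\partial_i)=s\,\Ric(v,v)+O(\eps^2).
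\end{equation}

Let $o$ be the midpoint of the geodesic from $p$ to $q$. Take normal coordinates $y$ at $o$, for an orthonormal frame $(f_j)_{j=0}^{n-1}$ in which $p$ and $q$ are $\mp\eps'f_0$. The Christoffel symbols of our chart are $O(\eps)$. So $\eps'=\eps(1+O(\theta+\eps^2))$ and $o=(s,0)+O(\theta\eps+\eps^3)$, and the frame can be chosen within $O(\theta+\eps^2)$ of the coordinate frame. Consequently, the components of $\Hess\,t$ at $o$ in the frame $(f_j)$ differ by $O(\theta\eps+\eps^3)$ from its coordinate components at $(s,0)$.

In normal coordinates, $g=g_0+Q(y)+O(|y|^3)$, where $g_0$ is the Minkowski metric and $Q$ is quadratic. The map $y\mapsto-y$ is an isometry of $g_0+Q$ which reverses time and exchanges $p$ and $q$. The diamond of $g_0+Q$ therefore has barycentre $0$. By Lemma~\ref{lem:stable} with $\delta=C\eps^3$,
\[
\int y\,d\nu=O(\eps^4).
\]
Next compare $g$ with $g_0$, using $\delta=C\eps^2$. The second moments of $\nu$ are those of Lemma~\ref{lem:moments} up to $O(\theta\eps^2+\eps^4)$, and its third moments are $O(\eps^5)$. Expanding $t$ to third order at $o$ and using \eqref{eq:hess}, we obtain
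\[
\int t\,d\nu=t(o)+\frac{c_n}2\eps^2s\,\Ric(v,v)+O(\theta\eps^3+\eps^4).
\]
The same expansion gives
\[
\tfrac12\big(t(p)+t(q)\big)=t(o)+\tfrac12\eps'^2\,\Hess\,t(f_0,f_0)+O(\eps^4)=t(o)+O(\theta\eps^3+\eps^4).\qedhere
\]
\end{proof}

\subsection{An approximate transport plan}

A total variation estimate would only give $W_2^2(\nu,\lambda_s)=O(\eps^4)$ when $\theta=0$. The corresponding transport cost is as large as the curvature term, so we need a small gain.

\begin{proposition}\label{prop:coupling}
We have $W_2(\nu,\lambda_s)\le C\eps\big(\theta+\eps^{1+\frac1{n+1}}\big)$.
\end{proposition}

\begin{proof}
By \eqref{eq:h}, $I(p,q)$ is contained in the Minkowski diamond $\Omega$ with tips $p-C\eps^3\partial_t$ and $q+C\eps^3\partial_t$. It contains the Minkowski diamond with tips $p+C\eps^3\partial_t$ and $q-C\eps^3\partial_t$. Let $\lambda$ be the uniform probability measure on $\Omega$. It is the image of $\lambda_s$ under a composition of a boost, a dilation and a translation, which moves points by $O(\theta\eps+\eps^3)$. Thus $W_2(\lambda,\lambda_s)\le C(\theta\eps+\eps^3)$.

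Write $\nu=f\lambda$. Then $f=1+O(\eps^2)$ on $I(p,q)$, and $f=0$ on the complement, which has $\lambda$-measure $O(\eps^2)$. Peyre's inequality \cite[Thm.~1]{Pe18} states that
\[
W_2(f\lambda,\lambda)\le2\sup\Big\{\int\varphi\,(f-1)\,d\lambda:\ \int|\nabla\varphi|^2d\lambda\le1\Big\}.
\]
Put $u:=2(n+1)/(n+2)$. Its conjugate exponent $2(n+1)/n$ is below the Sobolev exponent. By H\"older's inequality and the Sobolev--Poincar\'e inequality on the convex set $\Omega$, the supremum is at most
\[
C\eps\|f-1\|_{L^u(\lambda)}\le C\eps^{1+2/u}=C\eps^{2+\frac1{n+1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sample}
Fix $p,q$ and $\zeta>0$. W.o.p., the number $N$ of points of $\cP$ in $I(p,q)$ lies between $cT^n$ and $CT^n$, and
\[
\Big|\int t\,d\eta-\int t\,d\nu\Big|\le\eps T^{\zeta-1},\qquad W_2^2(\eta,\nu)\le\eps^2T^{\zeta-1}.
\]
\end{lemma}

\begin{proof}
The first claim is the Chernoff bound. Given $N$, the points are independent with law $\nu$, and $N\ge cT^2$. The second claim is then Hoeffding's inequality. By \cite[Thm.~1]{FG},
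\[
\E\big[W_2^2(\eta,\nu)\mid N\big]\le C\eps^2\big(N^{-1/2}\log(1+N)+N^{-2/n}\big)\le C\eps^2T^{-1}\log T.
\]
Moving one point changes $W_2^2(\eta,\nu)$ by at most $C\eps^2/N$, so McDiarmid's inequality gives the last claim.
\end{proof}

By the Mecke equation, Lemma~\ref{lem:sample} also holds for all tips in $\cP$ at once. For a configuration, denote the difference of mean times by
\[
\bar\Delta(\bp):=\int t\,d\eta_+-\int t\,d\eta_-.
\]

\begin{proposition}\label{prop:W}
Let $E$ be as in \eqref{eq:E}. W.o.p., the geodesic configuration, and every chain configuration with $|p_i-\gamma(i\eps)|\le\theta\eps$ for all $i$, satisfy
\[
\Big|\frac\ell mW(\bp)-\bar\Delta(\bp)\Big|\le E+C\eps\big(\theta^2+\eps^{2+\frac2{n+1}}+T^{a-1}\big).
\]
\end{proposition}

\begin{proof}
Integrating the upper bound of \eqref{eq:chain} against any coupling gives $\frac\ell mW\le\bar\Delta+E$.

The measures $\lambda_\eps$ and $\lambda_{5\eps}$ have the same $\xi$-marginal. By Proposition~\ref{prop:coupling} and Lemma~\ref{lem:sample} with $\zeta=a$, the $\xi$-marginals of $\eta_-$ and $\eta_+$ admit a coupling with
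\[
\int|\Delta\xi|^2\,d\pi\le C\eps^2\big(\theta^2+\eps^{2+\frac2{n+1}}+T^{a-1}\big).
\]
Lift it to a coupling of $\eta_-$ and $\eta_+$. On its support $z\prec z'$ and $\Delta t\ge\eps$. Integrating the lower bound of \eqref{eq:chain} completes the proof.
\end{proof}

\section{Application to causal sets}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $\beta<\beta_n$ is equivalent to $(1-\chi)\big(\frac1{n\beta}-1\big)>2$. Choose $a\in(\chi,1)$ and $\alpha\in(0,\frac1{n+1})$ such that
\[
(1-a)\Big(\frac1{n\beta}-1\Big)\ge2+2\alpha.
\]
Since $\eps\ge\rho^{-\beta}$, we have $\ell\le\eps^{1/(n\beta)}$, and hence $T^{a-1}\le\eps^{2+2\alpha}$.

Take $r:=\eps^{1+\alpha}$. As $T\ge\eps^{-2}$, we have $r/\ell=T\eps^\alpha\ge T^{1/2}$, so this choice of $r$ is admissible. Moreover $(r/\ell)^{a-1}\le\eps^{-\alpha}T^{a-1}\le\eps^{2+\alpha}$. Therefore
\[
E\le C\eps^{3+\alpha}.
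\]
By Corollary~\ref{cor:align}, w.o.p.\ all the configurations in question satisfy $t(p_i)=i\eps+O(\eps^{3+\alpha})$, and we may take $\theta=C\eps^{1+\alpha/2}$. Apply Proposition~\ref{prop:mean} with $s=\eps$ and $s=5\eps$, and Lemma~\ref{lem:sample} with $\zeta=a$. This gives
\[
\bar\Delta(\bp)=4\eps\Big(1+\frac{c_n}2\eps^2\,\Ric(v,v)\Big)+O(\eps^{3+\alpha}).
\]
By Proposition~\ref{prop:W}, the same expansion holds for $\frac\ell mW(\bp)$. By Corollary~\ref{cor:align}, $\frac\ell mL(p_1,p_5)=4\eps+O(\eps^{3+\alpha})$. Dividing, we obtain
\[
\kappa(\bp)=\frac{c_n}2\eps^2\,\Ric(v,v)+O(\eps^{2+\alpha}),
\]
which is (i).

For (ii), the pairs $(x,y)$ in question lie in a compact set and, for small $\eps_0$, determine $(v,\eps)$. The event that some chain configuration of $(v,\eps)$ violates \eqref{eq:main} depends only on $\cP\cap I(x,y)$. It is therefore unaffected by adding $x$ and $y$ to $\cP$, and (ii) follows from (i) by the Mecke equation.
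\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:einstein}]
Corollary~\ref{cor:align} gives $k\ell/m=\eps(1+O(\eps^2))$, and by the Mecke equation this holds w.o.p.\ on all of $\mathcal C_\rho(\cK)$. Theorem~\ref{thm:main}(ii) and the Borel--Cantelli lemma now give almost sure uniform convergence for each $\cK$ in a countable exhaustion.

Take $\eps=2\rho^{-\beta}$. Since $\beta<1/(3n)$, w.o.p.\ every coordinate ball of radius $\eps^2$ in a fixed compact set meets $\cP$. Hence every future-directed unit timelike vector is a limit of vectors $v$ belonging to configurations in $\mathcal C_\rho(\cK)$, for any compact neighbourhood $\cK$ of it. The two equivalences follow, because a symmetric tensor is determined by its values $\Ric(v,v)$ on unit timelike vectors.
\end{proof}

\section{The critical scale}\label{sec:critical}

A longest chain between two given points explores only a thin tube, whereas $W$ is an average over the whole width of the diamonds. The fluctuations of $L(p_1,p_5)$ therefore cannot be cancelled by those of $W$. We now make this precise.

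\begin{notation}
In this section $\chi>0$ and $\eps=\rho^{-\beta}$ with $\beta_n\le\beta<1/n$. Then
\begin{equation}\label{eq:regime}
T\eps^2=T^b\quad\text{with }b\le\chi,
\end{equation}
and $b<\chi$ if $\beta>\beta_n$. We divide the coordinates $(t,\xi)$ by $\ell$. Thus $\gamma(i\eps)=(iT,0)$, and $\cP$ has intensity $1+O(\eps^2)$ in $D$. Fix exponents
\[
\chi<a<a'<\chi+\tfrac1{32},\qquad\zeta:=\chi/2,
\]
and define the tube
\[
S:=\{z\in D:\ |\xi(z)|\le w\},\qquad w:=T^{(1+a')/2}.
\]
Since $\chi\le1/2$, we have $w=o(T^{7/8})$.
\end{notation}

We apply Sections~\ref{sec:chain} and~\ref{sec:wass} with $r=7\eps$. In the new units, the error in \eqref{eq:chain} is $O(T^a)$. If a point $z''\in\cP$ lies on a longest chain from $z$ to $z'$, then $L(z,z')=L(z,z'')+L(z'',z')$. So w.o.p., for all such triples,
\begin{equation}\label{eq:detour}
\frac{L(z,z')}m\le\Delta t-\frac{|\xi(z'')-\xi(z)|^2}{28T}+CT^a.
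\end{equation}
In particular, w.o.p.\ the longest chains between two fixed points of $\gamma$ stay in $S$. Finally, Proposition~\ref{prop:mean}, Lemma~\ref{lem:sample} and Corollary~\ref{cor:align} show that w.o.p., for both kinds of configuration,
\begin{equation}\label{eq:Dbar}
\bar\Delta(\bp)=\tfrac12\big(t(p_4)+t(p_6)-t(p_0)-t(p_2)\big)+O(T^\chi),\qquad t(p_i)=iT+O(T^a).
\end{equation}

\subsection{Dimension two}

Here $\chi=1/3$. We need an upper bound for $W$ with an error of order exactly $T^{1/3}$. We obtain it from a random dual potential.

\begin{lemma}\label{lem:potential}
Let $n=2$. There is a random variable $Z\ge0$, depending only on $\cP\setminus S$, with $\E Z\le C$ and the following property. W.o.p., the geodesic configuration and all chain configurations satisfy
\[
W(\bp)\le m\bar\Delta(\bp)+C(1+Z)\,T^{1/3}.
\]
\end{lemma}

\begin{proof}
For $z$ in $I(x,y)$, let $A(z)$ be the largest number of points in a chain of $\cP\cap D$ lying strictly in the future of $z$. Put $F(z):=A(z)-m(7T-t(z))$. For $z\prec z'$ in $\cP$ we have $L(z,z')\le A(z)-A(z')$. Hence
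\[
W(\bp)\le m\bar\Delta(\bp)+\int|F|\,d\eta_-+\int|F|\,d\eta_+\le m\bar\Delta(\bp)+\frac C{T^2}\sum_{z\in\cP\cap I(x,y)}|F(z)|,
\]
where we used the bound on $N$ in Lemma~\ref{lem:sample}.

As in Lemma~\ref{lem:local}, $A(z)$ lies stochastically between the variables $G\big((7T-t(z))(1\pm C\eps^2)\big)$. Lemma~\ref{lem:2d}(iii) and \eqref{eq:regime} give $\E|F(z)|\le CT^{1/3}$.

Apply the lower bound of \eqref{eq:chain} to $z$ and $(7T,\xi(z))$, and apply \eqref{eq:detour} to a chain realizing $A(z)$. It follows that w.o.p.\ $|F(z)|\le CT^a$, and that such a chain stays within spatial distance $CT^{(1+a)/2}$ of $z$. If $|\xi(z)|>T^{7/8}$, the chain therefore avoids $S$. In that case $F(z)=F^{\rm out}(z)$, where $F^{\rm out}$ is defined in the same way from $\cP\setminus S$. By the Mecke equation, these statements hold w.o.p.\ for all $z\in\cP\cap I(x,y)$.

W.o.p.\ there are at most $CT^{15/8}$ such points with $|\xi(z)|\le T^{7/8}$. They contribute $O(T^{a-1/8})=o(T^{1/3})$ to the bound on $W$. It remains to set
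\[
Z:=T^{-7/3}\sum_{z\in\cP\cap I(x,y),\ |\xi(z)|>T^{7/8}}|F^{\rm out}(z)|,
\]
for which the Mecke equation gives $\E Z\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $q_1:=(5T/2,0)$ and $q_2:=(7T/2,0)$. Let $S_0$ be the part of $S$ with $5T/2<t<7T/2$. Define $Y$ by requiring that the largest chain in $\cP\cap S_0\cap I(q_1,q_2)$ has $mT+YT^{1/3}$ points. W.o.p.\ this number is $L(q_1,q_2)-1$. By Lemma~\ref{lem:local}, Lemma~\ref{lem:2d}(i) and \eqref{eq:regime},
\begin{equation}\label{eq:Y}
\liminf_{\rho\to\infty}\Prob(Y>B')>0\qquad\text{for every }B'.
\end{equation}

We use the symbol $\mathcal O$ for any non-negative random variable which is tight as $\rho\to\infty$ and depends only on $\cP\setminus S_0$. Every such variable is independent of $Y$. The variable $Z$ is of this type. By Lemmas~\ref{lem:local} and~\ref{lem:2d}(i), so is $|L(z,z')-m\Delta t|/T^{1/3}$ for each of the pairs $(x,q_1)$, $(\gamma(\eps),q_1)$, $(q_2,\gamma(5\eps))$ and $(q_2,y)$. Concatenating chains, we get
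\begin{equation}\label{eq:lowerL}
\begin{aligned}
L(x,y)&\ge6mT+(Y-\mathcal O)T^{1/3},\\
L(\gamma(\eps),\gamma(5\eps))&\ge4mT+(Y-\mathcal O)T^{1/3}.
\end{aligned}
\end{equation}
We claim that w.o.p., for all the configurations in question,
\begin{equation}\label{eq:gap}
W(\bp)-L(p_1,p_5)\le(\mathcal O-Y)\,T^{1/3}.
\end{equation}
For the geodesic configuration, this follows from Lemma~\ref{lem:potential}, \eqref{eq:Dbar} and \eqref{eq:lowerL}.

For a chain configuration, we also have to locate $p_2$ and $p_4$. Put $t_*:=2T+T^{1/2}$, and let $G_*$ be the largest number of points in a chain in the future of $x$ with $t\le t_*$. By Lemma~\ref{lem:2d}(iii) and the comparison used above, $|G_*-mt_*|\le\mathcal O\,T^{1/3}$.

Since $a<1/2$, \eqref{eq:Dbar} gives $0<t_*-t(p_2)\le2T^{1/2}$. Apply \eqref{eq:local} with $r/\ell=2T^{1/2}$ to all vertical segments of at most this duration which start at a point of $\cP$ and end at time $t_*$. The error is $O(T^{a/2})=o(T^{1/3})$. The chain from $x$ to $p_2$ can thus be continued up to time $t_*$ by at least $m(t_*-t(p_2))-o(T^{1/3})$ points. Hence
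\[
2k\le m\,t(p_2)+\mathcal O\,T^{1/3}.
\]
The same argument, run backwards from $y$ to time $4T-T^{1/2}$, gives
\[
2k\le L(p_4,y)\le m(6T-t(p_4))+\mathcal O\,T^{1/3}.
\]
The two variables $\mathcal O$ do not depend on the choice of chain. Since $t(p_0)=0$ and $t(p_6)\le6T$, Lemma~\ref{lem:potential} and \eqref{eq:Dbar} now yield
\[
W(\bp)\le6mT-2k+\mathcal O\,T^{1/3}.
\]
As $L(p_1,p_5)=4k$ and $6k\ge L(x,y)-5$, \eqref{eq:gap} follows from \eqref{eq:lowerL}.

Choose $B_0$ such that the variable $\mathcal O$ in \eqref{eq:gap} is at most $B_0$ with probability at least $1/2$. Let $B'>B_0$. By independence and \eqref{eq:Y}, with probability bounded away from zero we have
\[
\kappa(\bp)\le-c(B'-B_0)\,T^{-2/3}\le-c(B'-B_0)\,\eps^2.
\]
Here we used $L(p_1,p_5)\le CT$ and \eqref{eq:regime}. Since $B'$ is arbitrary, the first assertion follows. The second follows from the first and Theorem~\ref{thm:main}.
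\end{proof}

\subsection{Arbitrary dimension}

No limit law is available for $n\ge3$, so we argue by resampling. Let $\bp$ be the geodesic configuration. Let $\cP'$ be obtained from $\cP$ by replacing $\cP\cap S$ with an independent copy. Then $\cP'$ is again a sprinkling, and we mark its quantities with a prime.

\begin{proposition}\label{prop:resample}
W.o.p., $|W(\bp)-W'(\bp)|\le CT^{\chi-c_0}$, where $c_0:=\min(\chi/2,\,1/32)$.
\end{proposition}

\begin{proof}
All estimates below hold w.o.p., and by symmetry it suffices to bound $W-W'$ from above. Pairs $(z,z')\in I(p_0,p_2)\times I(p_4,p_6)$ satisfy $\Delta t\ge T$ and $|\Delta\xi|\le\frac23\Delta t$. On this range, the function
\[
\psi(z,z'):=\Delta t-\big(\Delta t^2-|\Delta\xi|^2\big)^{1/2}
\]
has gradient $O(|\Delta\xi|/T)$. Lemmas~\ref{lem:local} and~\ref{lem:flat} and \eqref{eq:regime} give
\begin{equation}\label{eq:psi}
|L(z,z')-m(\Delta t-\psi(z,z'))|\le CT^a
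\end{equation}
for all such pairs in $\cP$. The same holds for $L'$ and pairs in $\cP'$.

\emph{Step 1: few transported pairs use the tube.} Let $\pi$ be optimal for $W$. Let $d(z,z'):=\Delta t-L(z,z')/m+CT^a$, with $C$ so large that $d\ge|\Delta\xi|^2/(28T)$, which is possible by \eqref{eq:chain}. Proposition~\ref{prop:W} with $\theta=0$ gives $\int d\,d\pi\le CT^a$. Hence
\[
\int|\Delta\xi|^2\,d\pi\le CT^{1+a}.
\]
Let $\mathcal B$ be the set of pairs $(z,z')$ for which some longest chain, endpoints included, meets $S$. If $(z,z')\in\mathcal B$ and $|\xi(z)|>T^{7/8}$, then $d(z,z')\ge cT^{3/4}$ by \eqref{eq:detour}. The Chernoff bound gives $\eta_-(|\xi|\le T^{7/8})\le CT^{-1/8}$. By Markov's inequality and $a<5/8$,
\[
\pi(\mathcal B)\le CT^{-1/8}+CT^{a-3/4}\le CT^{-1/8}.
\]

\emph{Step 2: matching the two samples.} Cut $S$ into $O(T/w)$ cells by time slabs of thickness $w$. In each of the two diamonds, the numbers of points of $\cP$ and of $\cP'$ in a given cell differ by at most $w^{n/2}T^\zeta$. These differences sum to $O(T^{1+\zeta}w^{n/2-1})=O(T^{n/2+\zeta})$, while each diamond contains at least $cT^n$ points. Consequently $\eta_\pm$ can be coupled with $\eta_\pm'$ so that, apart from a mass $O(T^{\zeta-1})$, points outside $S$ do not move and points of $S$ stay in their cell.

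\emph{Step 3: comparison of costs.} Glue these two couplings to $\pi$. For fixed $\cP$ and $\cP'$, this gives a random quadruple $(z,z',\tilde z,\tilde z')$ in which $(z,z')$ has law $\pi$ and $(\tilde z,\tilde z')$ couples $\eta_-'$ with $\eta_+'$. Write $\langle\cdot\rangle$ for the average over this quadruple, and put
\[
U:=\big[L(z,z')-m\Delta t\big]-\big[L'(\tilde z,\tilde z')-m\Delta\tilde t\,\big].
\]
By Lemma~\ref{lem:sample}, $\bar\Delta-\bar\Delta'=O(T^\zeta)$. Therefore $W-W'\le\langle U\rangle+CT^\zeta$. There are three cases.
\begin{itemize}
\item On the exceptional mass of Step 2, $U\le CT$. This contributes $O(T^\zeta)$.
\item Otherwise, if $(z,z')\notin\mathcal B$, then neither point moves and a longest chain survives the resampling. So $U\le0$.
\item Otherwise, both points move by $O(w)$. By \eqref{eq:psi}, $U\le CT^a+Cw(|\Delta\xi|+w)/T$.
\end{itemize}
Using Step 1 and the Cauchy--Schwarz inequality, we find
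\[
\langle U\rangle\le CT^\zeta+CT^{a'}\pi(\mathcal B)+C\frac wT\,\pi(\mathcal B)^{1/2}\,T^{(1+a)/2}\le CT^\zeta+CT^{a'-1/16}.
\]
Since $\zeta=\chi/2$ and $a'<\chi+1/32$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Suppose that the left side of \eqref{eq:main} is at most $1$ w.o.p. Then $|\kappa-\kappa'|\le C\eps^2$ w.o.p. Write $L:=L(p_1,p_5)$, and recall that $W$ and $L$ are of order $T$. Choose $b'$ with $\max(b,\chi-c_0)<b'<\chi$. By Proposition~\ref{prop:resample} and \eqref{eq:regime}, w.o.p.
\[
|L-L'|\le C\big(T|\kappa-\kappa'|+|W-W'|\big)\le T^{b'}.
\]
W.o.p., $L$ and $L'$ equal the corresponding lengths computed with points of $S$ only. Those two lengths are independent and identically distributed. If $\mu$ is their common median, it follows that $|L-\mu|\le T^{b'}$ w.o.p.

By Lemma~\ref{lem:local}, $L-1$ lies stochastically between $H(s^-)$ and $H(s^+)$, where $s^\pm=4T(1\pm C\eps^2)$. Hence w.o.p.
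\[
H(s^-)\le\mu+T^{b'},\qquad H(s^+)\ge\mu-1-T^{b'}.
\]
Realize $H(s^-)\le H(4T)\le H(s^+)$ by successive thinnings of one Poisson process in a fixed diamond. Each point of a longest chain for $s^+$ is deleted with probability $O(\eps^2)$. Since $b'>\max(b,0)$, we get $H(s^+)-H(s^-)\le T^{b'}$ w.o.p.

Thus $H(4T)$ is w.o.p.\ within $CT^{b'}$ of the deterministic number $\mu$, and hence within $CT^{b'}$ of its mean. As $T=\rho^{1/n-\beta}$ takes all large values, this means that $\chi\le b'$, a contradiction.
\end{proof}

\begin{thebibliography}{HLTK23}\small

\bibitem[Ale93]{Al93} K.~S. Alexander. A note on some rates of convergence in first-passage percolation. \emph{Ann. Appl. Probab.} 3, 1993.

\bibitem[ALP23]{ALP} M.~Arnaudon, X.-M. Li and B.~Petko. Coarse Ricci curvature of weighted Riemannian manifolds. arXiv:2303.04228.

\bibitem[Bac08]{Ba08} E.~Bachmat. Discrete spacetime and its applications. \emph{Contemp. Math.} 458, 2008.

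\bibitem[BB91]{BB91} B.~Bollob\'as and G.~Brightwell. Box-spaces and random partial orders. \emph{Trans. Amer. Math. Soc.} 324, 1991.

\bibitem[BB92]{BB92} B.~Bollob\'as and G.~Brightwell. The height of a random partial order: concentration of measure. \emph{Ann. Appl. Probab.} 2, 1992.

\bibitem[BBR26]{BBR} J.~Barton, S.~Borza and J.~R\"ohrig. Ollivier-Ricci curvature for causal sets. arXiv:2606.04910.

\bibitem[BD10]{BD10} D.~Benincasa and F.~Dowker. Scalar curvature of a causal set. \emph{Phys. Rev. Lett.} 104, 2010.

\bibitem[BDJ99]{BDJ} J.~Baik, P.~Deift and K.~Johansson. On the distribution of the length of the longest increasing subsequence of random permutations. \emph{J. Amer. Math. Soc.} 12, 1999.

\bibitem[BG91]{BG91} G.~Brightwell and R.~Gregory. Structure of random discrete spacetime. \emph{Phys. Rev. Lett.} 66, 1991.

\bibitem[BHS09]{BHS} L.~Bombelli, J.~Henson and R.~Sorkin. Discreteness without symmetry breaking: a theorem. \emph{Modern Phys. Lett. A} 24, 2009.

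\bibitem[BL26]{BL} M.~Braun and X.-M. Li. Timelike Ollivier-Ricci curvature. arXiv:2609.18664.

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[BLMS87]{BLMS} L.~Bombelli, J.~Lee, D.~Meyer and R.~Sorkin. Space-time as a causal set. \emph{Phys. Rev. Lett.} 59, 1987.

\bibitem[BR01]{BR} J.~Baik and E.~Rains. The asymptotics of monotone subsequences of involutions. \emph{Duke Math. J.} 109, 2001.

\bibitem[DZ95]{DZ95} J.-D. Deuschel and O.~Zeitouni. Limiting curves for i.i.d.\ records. \emph{Ann. Probab.} 23, 1995.

\bibitem[FG15]{FG} N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 2015.

\bibitem[GW23]{GW} N.~Garc\'ia Trillos and M.~Weber. Continuum limits of Ollivier's Ricci curvature on data clouds: pointwise consistency and global lower bounds. arXiv:2307.02378.

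\bibitem[HLTK23]{HLTK} P.~van der Hoorn, G.~Lippner, C.~Trugenberger and D.~Krioukov. Ollivier curvature of random geometric graphs converges to Ricci curvature of their Riemannian manifolds. \emph{Discrete Comput. Geom.} 70, 2023.

\bibitem[HN01]{HN01} C.~D. Howard and C.~M. Newman. Geodesics and spanning trees for Euclidean first-passage percolation. \emph{Ann. Probab.} 29, 2001.

\bibitem[LM01]{LM} M.~L\"owe and F.~Merkl. Moderate deviations for longest increasing subsequences: the upper tail. \emph{Comm. Pure Appl. Math.} 54, 2001.

\bibitem[LMR02]{LMR} M.~L\"owe, F.~Merkl and S.~Rolles. Moderate deviations for longest increasing subsequences: the lower tail. \emph{J. Theoret. Probab.} 15, 2002.

\bibitem[LP18]{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem[McC20]{Mc20} R.~J. McCann. Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity. \emph{Camb. J. Math.} 8, 2020.

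\bibitem[MS23]{MS23} A.~Mondino and S.~Suhr. An optimal transport formulation of the Einstein equations of general relativity. \emph{J. Eur. Math. Soc.} 25, 2023.

\bibitem[Myr78]{My78} J.~Myrheim. Statistical geometry. CERN preprint TH-2538, 1978.

\bibitem[Oll09]{Ol09} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256, 2009.

\bibitem[Pey18]{Pe18} R.~Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24, 2018.

\bibitem[RSS13]{RSS} M.~Roy, D.~Sinha and S.~Surya. Discrete geometry of a small causal diamond. \emph{Phys. Rev. D} 87, 2013.

\bibitem[Sur19]{Su19} S.~Surya. The causal set approach to quantum gravity. \emph{Living Rev. Relativ.} 22, 2019.

\end{thebibliography}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
The diamond is invariant under a change of sign of any coordinate and under spatial rotations. This gives the vanishing of the odd moments and of the off-diagonal covariances. The variable $u=|\vec y\,|/\eps$ has density proportional to $u^{n-2}(1-u)$ on $[0,1]$, so
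\[
\E u^2=\frac{\frac1{n+1}-\frac1{n+2}}{\frac1{n-1}-\frac1n}=\frac{n(n-1)}{(n+1)(n+2)}.
\]
Each of the $n-1$ spatial coordinates accounts for an equal share of this.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Solving a quadratic equation shows that a vector is future-directed and causal for $g_i$ exactly when $dy^0\ge F_i(y,d\vec y\,)$. Here $F_i$ is positively homogeneous of degree one in $d\vec y$, and
\[
F_i\ge\tfrac12|d\vec y\,|,\qquad|\partial F_i/\partial y^0|\le C|d\vec y\,|,\qquad|F_1-F_2|\le C\delta|d\vec y\,|.
\]
Consider a $g_1$-causal curve from the lower tip to a point $(y^0,\vec y\,)$. Its spatial projection has length $O(\eps)$. Follow the same spatial path with $dy^0=F_2$. By Gr\"onwall's lemma, this $g_2$-causal curve arrives above $\vec y$ no later than $y^0+C\delta\eps$. Since vertical lines are timelike, $(y^0+C\delta\eps,\vec y\,)$ lies in the $g_2$-future of the lower tip.

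The same holds with $g_1$ and $g_2$ exchanged, and for the pasts of the upper tip. Every vertical line therefore meets the symmetric difference in a set of length $O(\delta\eps)$. Integrating over $\vec y$ gives the claim.
\end{proof}

\end{document}
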